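# The Ext operator at resonant parameters and the AGT correspondence for $W_r$ minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsson identified the rank two Ext operator at central charge one with the product of a Heisenberg and a Liouville vertex operator. This has since been extended to all ranks, for generic parameters. We remove the genericity assumption. For every rank, every $t_1,t_2\neq0$ and all highest weights, we show that every semi-degenerate vertex operator between irreducible $W$-modules is, up to a Heisenberg factor, the Ext correspondence on the interior cohomology of a fixed locus. For a class of weights that contains all minimal models, we find explicit bases, matrix elements and fusion rules. This proves the formula for minimal model conformal blocks proposed by Bershtein–Foda, Alkalaev–Belavin and Belavin–Foda–Santachiara.

## 1. Previous results

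Carlsson's theorem [C, Theorem 1] treats rank $r=2$, $t_1+t_2=0$ and the highest weights $(k+\frac14)^2$, $k\in\mathbb Z$. The shift by $\frac14$ keeps the Verma modules irreducible, which his argument needs.

**Generic parameters.** The factorized matrix elements are due to Alba–Fateev–Litvinov–Tarnopolsky [AFLT] for $r=2$ and to Fateev–Litvinov [FL] for all $r$. Neguţ proved the operator identity for $r=2$ and generic central charge [N1]. He then proved it for all $r$ in $K$-theory, together with a cohomological limit [N2]. Sharper $K$-theoretic forms are in [N3, FOS].

**Resonant parameters.** These results do not specialize to degenerate weights. The Verma modules become reducible and the denominators in Nekrasov's sum vanish. For minimal models, Bershtein–Foda [BF], Alkalaev–Belavin [AB] and Belavin–Foda–Santachiara [BFS] proposed that conformal blocks are obtained by restricting the sum to *Burge multipartitions*. They showed that the restricted sum is well defined and checked examples. I know of no general proof.

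More is known about the modules than about the operators.

- Modules with Burge bases were constructed for quantum toroidal $\mathfrak{gl}_1$ in [FFJMM] and for its Yangian version in [FNMZ].
- Braverman–Finkelberg–Nakajima [BFN] realized universal Verma modules in the compactly supported intersection cohomology of Uhlenbeck spaces.
- Bershtein–Mukhin–Rybnikov–Trufanov [BMRT] recently constructed analogous bases for $\widehat{\mathfrak{gl}}_n$ and outlined an interpretation through fixed loci.

**What is new.** Theorem A gives the operator identity for all irreducible highest weight modules. Theorem B makes it explicit for admissible weights, and Theorem C proves the proposed formula on the sphere and the torus. Part (1) of Theorem A is a Gieseker-space version of [BFN], and part (1) of Theorem B parallels [FFJMM, FNMZ]. We prove both in the form we need.

## 2. Statements

Put $\epsilon=t_1+t_2$, $\kappa=-t_1t_2$ and $\pi(k,l)=kt_1+lt_2$.

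### Modules and vertex operators

Let $\mathcal F_a$ be the Fock module of $r$ bosons with
$$[h^i_n,h^j_{n'}]=\kappa n\,\delta_{ij}\delta_{n+n',0},\qquad h^i_0=a_i,\qquad J_n=\sum_ih^i_n .$$
Set $\varphi_i(z)=\sum_nh^i_nz^{-n-1}-\epsilon(r-i)/z$. The Miura transformation
$$(\epsilon\partial_z-\varphi_1)\cdots(\epsilon\partial_z-\varphi_r)=\sum_{k=0}^rW_k(z)(\epsilon\partial_z)^{r-k},\qquad W_k(z)=\sum_nW_{k,n}z^{-n-k},$$
defines fields that depend polynomially on $\epsilon$. They generate $W(\mathfrak{gl}_r)=\mathrm{Heis}\otimes W_r$, where $W_r$ has central charge $(r-1)(1-r(r+1)\epsilon^2/\kappa)$.

Fix $t_1,t_2\in\mathbb C^\times$ and $a\in\mathbb C^r$. Let $M(a)$ and $M^*(a)$ be the left and right Verma modules with the highest weight of $\mathcal F_a$. Dividing by the radicals of their Shapovalov pairing gives the irreducible module $V(a)$ and its graded dual. We have $V(a)=\mathrm{Fock}_J\otimes\bar V(a)$, where $\bar V(a)$ is an irreducible $W_r$-module that depends only on the differences $a_i-a_j$.

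A *vertex operator* is a linear map $\Psi:V(a)\to\prod_dV(b)_d$ such that
$$[W_{k,n},\Psi]\ \text{ is independent of } n\in\mathbb Z,\qquad k=1,\dots,r. \tag{1}$$
It is *normalized* if its vacuum matrix element is $1$. Condition (1) also makes sense for bilinear forms on $M^*(b)\times M(a)$. Put $m=\sum b_i-\sum a_i$. The case $k=1$ of (1) gives
$$\Psi=\Gamma_-(m)\Gamma_+(-m)\otimes\bar\Psi,\qquad \Gamma_\pm(c)=\exp\Big(\frac c{r\kappa}\sum_{n>0}\frac{J_{\pm n}}n\Big).$$

This definition covers the semi-degenerate fields of conformal field theory, whose momentum is proportional to the first fundamental weight. To see this, let $v$ be the Fock vacuum on which the $\varphi_i$ have charges $(m,0,\dots,0)$. The field $\varphi_1$ enters $W_k$ linearly and without derivatives, so $W_k(z)v$ has at most a simple pole. The same then holds in the irreducible module with this highest weight. For any intertwining operator $\mathcal Y$, the commutator formula gives
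$$[W_{k,n},\mathcal Y(v,1)]=\mathcal Y(\operatorname{Res}_zW_k(z)v,1),$$
which is (1). For $r=2$ every primary field is of this kind, and its conformal weight is $m(m+2\epsilon)/4\kappa$.

### All parameters

Let $\mathcal M_d$ be the moduli space of framed rank $r$ torsion free sheaves on $\mathbb P^2$ with $c_2=d$. It carries an action of $T=(\mathbb C^\times)^{2+r}$. Let $\mathcal E$ be the Ext bundle on $\mathcal M_{d'}\times\mathcal M_d$, with framing weights $b$ on the first factor and $a$ on the second. The mass is absorbed into $b$.

Let $Z_d(a)\subset\mathcal M_d$ be the zero locus of the vector field $(t_1,t_2,a)$, and let $\mathcal N$ be its normal bundle. The locus is smooth, but in general it is neither finite nor compact. Equivariant Euler classes on it are evaluated at the given parameters. Write
$$H_!(Z)=\operatorname{im}\big(H_c^*(Z,\mathbb C)\to H^*(Z,\mathbb C)\big).$$

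**Theorem A.** *Let $r\ge1$, $t_1,t_2\in\mathbb C^\times$ and $a,b\in\mathbb C^r$ be arbitrary.*

1. *There are isomorphisms $M(a)_d\cong H_c^*(Z_d(a))\cong M^*(a)_d$ under which the Shapovalov pairing is $(-1)^{rd}\int\gamma'\gamma\,e(\mathcal N)$. Hence $V(a)_d\cong H_!(Z_d(a))$.*
2. *Define a bilinear form $\Phi$ on $M^*(b)\times M(a)$ by*
$$\Phi(\gamma',\gamma)=(-1)^{rd'}\int_{Z_{d'}(b)\times Z_d(a)}(\gamma'\boxtimes\gamma)\,e(\mathcal E).$$
*Then $\Gamma_-(-r\epsilon)\Phi$ is the unique normalized solution of (1).*
3. *The space of vertex operators from $V(a)$ to $V(b)$ has dimension at most one. It is nonzero exactly when $\Phi$ descends to $H_!$. In that case the normalized vertex operator satisfies*
$$\Phi=\Gamma_-(m+r\epsilon)\,\Gamma_+(-m)\otimes\bar\Psi. \tag{2}$$

Take $r=2$ and $t_1=-t_2=1$, and let $a,b$ be of the form $(k+\frac14,-k-\frac14)$ up to overall shifts. Then (2) is the factorization of [C, Theorem 1].

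### Admissible weights

Let $\lambda=(\lambda^1,\dots,\lambda^r)$ be an $r$-tuple of partitions. The boxes of $\lambda^i$ are the points $s=(c,n)\in\mathbb Z_{\ge0}^2$ with $c<\lambda^i_{n+1}$. The *content* of a point $s$ in component $i$ is $a_i+\pi(s)$. For a partition $\nu$ with transpose $\nu'$, put $\mathrm{arm}_\nu(s)=\nu_{n+1}-c-1$ and $\mathrm{leg}_\nu(s)=\nu'_{c+1}-n-1$. The Nekrasov factor is
$$\begin{aligned}N_{\lambda\mu}(a,b)=(-1)^{r|\mu|}\prod_{i,j}\ &\prod_{s\in\lambda^i}\big(a_i-b_j+\mathrm{arm}_{\lambda^i}(s)t_1-(\mathrm{leg}_{\mu^j}(s)+1)t_2\big)\\ \times&\prod_{s\in\mu^j}\big(a_i-b_j-(\mathrm{arm}_{\mu^j}(s)+1)t_1+\mathrm{leg}_{\lambda^i}(s)t_2\big).\end{aligned}\tag{3}$$
Put $n_\lambda(a)=N_{\lambda\lambda}(a,a)$. We use three definitions.

- The weight $a$ is **admissible** if $kl>0$ whenever $a_j-a_i=\pi(k,l)$ with $k,l\in\mathbb Z$, apart from the trivial case $i=j$, $k=l=0$.
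- The multipartition $\lambda$ is **Burge** for $a$ if, whenever $a_j-a_i=\pi(k,l)$ with $k,l\ge1$,
$$\lambda^j_n\ge\lambda^i_{n+l-1}-k+1\quad\text{for all }n\ge1 .$$
This is automatic for $i=j$. Let $\mathcal B(a)$ be the set of Burge multipartitions.
- We write $a\prec b$ if, whenever $i\neq j$ and $a_j-a_i=\pi(k,l)$ with $k,l\ge1$, some $b_h$ equals $a_i+\pi(k',l')$ with integers $0\le k'<k$ and $0\le l'<l$.

**Theorem B.** *Let $a$ and $b$ be admissible.*

1. *We have $n_\lambda(a)\ne0$ if and only if $\lambda\in\mathcal B(a)$. The classes $|\lambda\rangle$ of these fixed points form a basis of $V(a)$.*
2. *A nonzero vertex operator from $V(a)$ to $V(b)$ exists if and only if $a\prec b$ and $b+\epsilon\prec a$, where $\epsilon$ is added to every coordinate.*
3. *In that case the operator (2) is given by*
$$\Phi|\lambda\rangle=\sum_{\mu\in\mathcal B(b)}\frac{N_{\lambda\mu}(a,b)}{n_\mu(b)}|\mu\rangle .$$

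**Minimal models are admissible.** Let $p,p'\ge r$ be coprime, with $pt_1+p't_2=0$. The modules of the $(p,p')$ minimal model of $W_r$ are the $\bar V(a)$ with
$$a_i-a_{i+1}=\pi(k_i,l_i)\quad(i\in\mathbb Z/r),\qquad k_i,l_i\ge1,\quad\sum k_i=p,\quad\sum l_i=p'.$$
Since $\ker\pi=\mathbb Z(p,p')$, every solution of $a_j-a_i=\pi(k,l)$ is, up to sign, a sum of cyclically consecutive pairs $(k_h,l_h)$. So $a$ is admissible. The Burge conditions reduce to
$$\lambda^i_n\ge\lambda^{i+1}_{n+l_i-1}-k_i+1\qquad(i\in\mathbb Z/r),$$
which is condition (1) of [BFS]. The fusion rules of these models are classical. Theorem B(2) expresses them, for semi-degenerate fields, as interlacing.

**Theorem C.** *Let $a(0),\dots,a(n)$ be admissible, with $a(n)-a(0)\in\mathbb C(1,\dots,1)$. Let $\bar\Psi_i$ be the $W_r$ factor of a normalized vertex operator from $V(a(i-1))$ to $V(a(i))$, with parameter $m_i$. Let $\mathbf d$ be the degree operator and put $q=q_1\cdots q_n$. Then, as formal power series,*
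$$\sum_{\lambda(i)\in\mathcal B(a(i))}\ \prod_{i=1}^nq_i^{|\lambda(i)|}\frac{N_{\lambda(i-1)\lambda(i)}(a(i-1),a(i))}{n_{\lambda(i)}(a(i))}
=Z_{\rm H}\cdot\operatorname{Tr}_{\bar V(a(0))}\big(q_n^{\mathbf d}\bar\Psi_n\cdots q_1^{\mathbf d}\bar\Psi_1\big).$$
*Here $\lambda(0)=\lambda(n)$ and, with the indices of $q_j$ and $m_j$ read modulo $n$,*
$$Z_{\rm H}=\prod_{k\ge1}(1-q^k)^{-1}\prod_{i=1}^n\prod_{j=i+1}^\infty(1-q_i\cdots q_{j-1})^{m_j(m_i+r\epsilon)/r\kappa}.$$
*On the sphere the same formula holds with $q_n=0$, $\lambda(0)=\lambda(n)=\emptyset$, and the trace replaced by the vacuum matrix element. In that case $a(0)$ and $a(n)$ may be arbitrary.*

For minimal models, the sphere case is the formula proposed in [BF, AB, BFS].

## 3. Quoted facts

Until we specialize in §6, the parameters $t_1,t_2,a,b$ are independent variables and the ground field is $\mathbb K=\mathbb C(t_1,t_2,a,b)$. We denote a box by its content. Put
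$$P_a(u)=\prod_i(u-a_i),\qquad S(u)=\frac{(u-t_1)(u-t_2)}{u(u-\epsilon)}=1-\frac\kappa{u(u-\epsilon)},$$
$$Y_\lambda(u)=P_a(u)\prod_{x\in\lambda}S(u-x)=\frac{\prod_{x\text{ addable}}(u-x)}{\prod_{y\text{ removable}}(u-y-\epsilon)} .$$
For an addable box $x$ and a removable box $y$, put
$$\alpha_\lambda(x)=\operatorname{Res}_{u=x}Y_\lambda(u)^{-1},\qquad\beta_\lambda(y)=-\operatorname{Res}_{u=y+\epsilon}Y_\lambda(u).$$

**(F1) The fixed point basis** ([MO, Chapters 12–14], [SV]; see also [S]). Let
$$\kappa D=\sum_i\Big(\tfrac12\sum_{k,n>0}(h^i_{-k}h^i_{-n}h^i_{k+n}+h^i_{-k-n}h^i_kh^i_n)+\sum_{n>0}\big(a_i+\tfrac{\epsilon(n-1)}2\big)h^i_{-n}h^i_n\Big)+\epsilon\sum_{i>j}\sum_{n>0}n\,h^i_{-n}h^j_n .$$
Then $\mathcal F_a$ has a basis $|\lambda\rangle$, with $|\emptyset\rangle$ the vacuum, such that
$$D|\lambda\rangle=\Big(\sum_{x\in\lambda}x\Big)|\lambda\rangle,\qquad J_{-1}|\lambda\rangle=\sum_x\alpha_\lambda(x)|\lambda+x\rangle,\qquad J_1|\lambda\rangle=\sum_y\beta_\lambda(y)|\lambda-y\rangle .$$

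**(F2) The Ext character** ([CO], [C, §2.1]). The Euler class of $\mathcal E$ at $(\mu,\lambda)$ is $(-1)^{r|\mu|}N_{\lambda\mu}(a,b)$. The tangent Euler class at $\lambda$ is $(-1)^{r|\lambda|}n_\lambda$. Moreover
$$N_{\lambda\mu}(a,b)=\prod_{x\in\lambda}P_b(x)\prod_{y\in\mu}P_a(y+\epsilon)\prod_{x\in\lambda,\,y\in\mu}S(x-y). \tag{4}$$

**(F3) Cohomology.** The ring $H_T^*(\mathcal M_d)$ is free over $R=\mathbb C[t_1,t_2,a]$ and has no odd part. It is generated over $R$ by the Chern classes of the tautological bundle [MN], which restrict at $\lambda$ to the elementary symmetric functions of the contents. By [NY, §3],
$$\sum_{d,i}\dim H^{2i}(\mathcal M_d)\,s^iq^d=\prod_{k=1}^r\prod_{n\ge1}(1-s^{rn-k}q^n)^{-1}.$$

**(F4) Generators** ([FLu], [AM]). For $\kappa\ne0$, the fields $W_1,\dots,W_r$ freely and strongly generate $W(\mathfrak{gl}_r)$.

From (4) and $S(\epsilon-u)=S(u)$ we get
$$N_{\lambda+x,\mu}=Y_\mu(x)N_{\lambda\mu},\qquad N_{\lambda,\mu+y}=Y_\lambda(y+\epsilon)N_{\lambda\mu},\qquad N_{\lambda\mu}(a,b)=N_{\mu\lambda}(b+\epsilon,a).\tag{5}$$
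Apply the first two identities with $b=a+\delta$ and let $\delta\to0$. This gives
$$\alpha_\lambda(x)\,n_{\lambda+x}=\beta_{\lambda+x}(x)\,n_\lambda. \tag{6}$$

Let $\langle\lambda|$ be the dual basis and put $(\lambda|=n_\lambda\langle\lambda|$. Let $Y(u)$ be the diagonal operator with eigenvalues $Y_\lambda(u)$. Put
$$e_k=(\operatorname{ad}D)^kJ_{-1},\qquad f_k=(-\operatorname{ad}D)^kJ_1,\qquad e(u)=\sum_{k\ge0}e_ku^{-k-1},\qquad f(u)=\sum_{k\ge0}f_ku^{-k-1}.$$
The matrix elements of $e_k$ and $f_k$ are those of $J_{-1}$ and $J_1$, multiplied by the $k$th power of the content of the box added or removed. By the Vandermonde determinant, the $e_k$ generate $\mathcal F_a$ from the vacuum. Likewise the $f_k$ generate the graded dual from $\langle\emptyset|$, so they have no common kernel in positive degree.

## 4. The Miura matrix

In this section we express $Y,e,f$ through the $W_{k,n}$, and conversely, with controlled denominators. The construction is a cohomological form of Neguţ's LDU decomposition [N2] and of the Nazarov–Sklyanin Lax operator [NS]. Compare Mickler's $K$-theoretic construction [M].

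Let $w=1/z$, $\theta=w\partial_w$ and $h^i(w)=\sum_nh^i_nw^n$. Put
$$\ell_i=u-\epsilon\theta-h^i(w),\qquad L=\ell_1\cdots\ell_r=z^r\sum_kW_k(z)(\epsilon\partial_z+u/z)^{r-k}.$$
Define operators $L_{jk}(u)$ by $L(vw^k)=\sum_j(L_{jk}v)w^j$. Then $L_{jk}(u)=L_{j-k}(u-\epsilon k)$, where
$$L_n(u)=\sum_kW_{k,n}\,u(u-\epsilon)\cdots(u-(r-k-1)\epsilon)=\delta_{n0}u^r-J_nu^{r-1}+\cdots. \tag{7}$$
Each $\ell_i$ commutes with $\epsilon J_n-\kappa w^{-n}$. Hence
$$\epsilon[J_n,L_{jk}]=\kappa(L_{j+n,k}-L_{j,k-n}). \tag{8}$$

The truncation $L^+=(L_{jk})_{j,k\ge0}$ preserves each finite-dimensional space $\bigoplus_{j=0}^d(\mathcal F_a)_{d-j}w^j$. On this space it is a monic polynomial in $u$. Let $G$ be its inverse, as a series in $u^{-1}$. Then
$$u^rG_{k0}=\delta_{k0}+J_ku^{-1}+\cdots,\qquad u^rG_{0k}=\delta_{k0}+J_{-k}u^{-1}+\cdots. \tag{9}$$
On vectors of a given degree, each coefficient of $G_{jk}$ or of $G_{00}^{-1}$ is a polynomial in the modes $W_{k,n}$ over $\mathbb Z[\epsilon]$. Put $E_n=G_{00}^{-1}G_{0n}$ and $F_n=G_{n0}G_{00}^{-1}$.

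**Lemma 1.** *We have $G_{00}=Y(u)^{-1}$, $E_1=e(u-\epsilon)$, $F_1=f(u-\epsilon)$, and*
$$e(u)=-\sum_{k\ge0}L_{-1,k}G_{k0},\qquad f(u)=-\sum_{j\ge0}G_{0j}L_{j,-1}. \tag{10}$$
*For $n\ge1$, the coefficients of $E_n$ are noncommutative polynomials in the $e_k$ over $\mathbb Q[\epsilon,\kappa^{\pm1}]$, without constant term. The same holds for $F_n$ and the $f_k$. Finally, for $n\ge1$,*
$$L_{0n}=-\sum_{j\ge1}E_jL_{jn},\qquad L_{n0}=-\sum_{k\ge1}L_{nk}F_k. \tag{11}$$

*Proof.* **A Lax equation.** Put
$$A_i=\sum_{n>0}nh^i_{-n}w^{-n},\qquad B_i=\sum_{n>0}nh^i_nw^n,\qquad \Delta=-u\theta+\tfrac\epsilon2\theta(\theta+1).$$
Let a dot denote $w\,d/dw$. The formula for $D$ gives
$$[D,\ell_i]={:}h^i\dot h^i{:}+\tfrac\epsilon2(\dot A_i+\dot B_i-\dot h^i)+\epsilon\sum_{j<i}\dot B_j+\epsilon\sum_{j>i}\dot A_j .$$
Using $\dot h^i=B_i-A_i$, we also find
$$[\Delta,\ell_i]=\dot h^i(u-\epsilon\theta)-\tfrac\epsilon2(\ddot h^i+\dot h^i),\qquad A_i\ell_i-\ell_iB_i=-\dot h^i(u-\epsilon\theta)+\epsilon\dot B_i+{:}h^i\dot h^i{:}\,.$$
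For $j\neq i$ we have $[A_j,\ell_i]=\epsilon\dot A_j$ and $[B_j,\ell_i]=\epsilon\dot B_j$. Therefore
$$[D,\ell_i]=C_{i-1}\ell_i-\ell_iC_i,\qquad C_i=\Delta+\sum_{j\le i}B_j+\sum_{j>i}A_j .$$
Every product $\ell_1\cdots\ell_iC_i\ell_{i+1}\cdots\ell_r$ is normally ordered, and so is well defined. The Leibniz sum for $[D,L]$ telescopes to
$$[D,L]=(\Delta+A)L-L(\Delta+B),\qquad A=\sum_iA_i,\quad B=\sum_iB_i .$$
Since $A$ lowers the power of $w$ and $B$ raises it, the same equation holds for $L^+$. Hence
$$[D,G]=(\Delta+B)G-G(\Delta+A).$$
The entries $(0,0)$, $(0,1)$ and $(1,0)$ of this equation give
$$[D,G_{00}]=0,\qquad(u-\epsilon-\operatorname{ad}D)E_1=J_{-1},\qquad(u-\epsilon+\operatorname{ad}D)F_1=J_1 .$$
This identifies $E_1$ and $F_1$.

**Shift identities.** Equations (11) are entries of $GL^+=L^+G=1$. In (11), replace $u$ by $u+\epsilon$, use $L_{j+1,k+1}(u+\epsilon)=L_{jk}(u)$, and multiply by $G(u)$. For $n\ge0$ we obtain
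$$\sum_{k\ge0}L_{-1,k}G_{kn}=-E_{n+1}(u+\epsilon),\qquad\sum_{j\ge0}G_{nj}L_{j,-1}=-F_{n+1}(u+\epsilon).$$
The case $n=0$ is (10).

Write $\nabla g=(g(u)-g(u+\epsilon))/\epsilon$. Substitute (8) into $[J_{\pm1},G]=-G[J_{\pm1},L^+]G$ and use the last display. The result is
$$[J_1,G_{n0}]=\kappa(\nabla F_{n+1})G_{00},\qquad[G_{0n},J_{-1}]=\kappa G_{00}\nabla E_{n+1}. \tag{12}$$
It follows that
$$\nabla F_{n+1}=\kappa^{-1}[J_1,F_n]+F_n\nabla F_1,\qquad\nabla E_{n+1}=\kappa^{-1}[E_n,J_{-1}]+(\nabla E_1)E_n .$$
A series $g=O(u^{-1})$ is recovered from $\nabla g$ by a triangular recursion over $\mathbb Q[\epsilon]$. The claims on $E_n$ and $F_n$ follow by induction.

**The entry $G_{00}$.** For $n=0$, equation (12) says $G_{00}J_1=(J_1-\kappa\nabla F_1)G_{00}$. The operator in parentheses has matrix elements $S(u-y)\beta_\lambda(y)$, so it equals $Y^{-1}J_1Y$. Thus $YG_{00}$ commutes with $J_1$ and $D$, and hence with every $f_k$. It fixes the vacuum, because $L_{00}|\emptyset\rangle=P_a(u)|\emptyset\rangle$. The $f_k$ have no common kernel in positive degree, so induction on degree gives $YG_{00}=1$. ∎

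## 5. The identity for generic parameters

Define $\Phi:\mathcal F_a\to\prod_d(\mathcal F_b)_d$ by $(\mu|\Phi|\lambda\rangle=N_{\lambda\mu}(a,b)$, and put $\Gamma=\Gamma_-(r\epsilon)$. An operator written to the left of $\Phi$ acts on $\mathcal F_b$. An operator written to the right acts on $\mathcal F_a$.

**Proposition 2.** *The operator $\Psi=\Gamma^{-1}\Phi$ satisfies (1).*

This is the generic correspondence of [FL, N1, N2, N3, FOS]. We give a direct proof in our normalization. The residue identities of Step 1 go back to [KMZ, BMZ].

*Proof.* **Step 1: residues.** Expand $Y_\mu(u)/Y_\lambda(u)$ and $Y_\lambda(u+\epsilon)/Y_\mu(u)$ in partial fractions. Both tend to $1$ at infinity and have simple poles. By (5) and (6), the two expansions say
$$Y(u)\Phi Y(u)^{-1}=\Phi+\Phi e(u)-e(u-\epsilon)\Phi, \tag{13}$$
$$Y(u)^{-1}\Phi Y(u+\epsilon)=\Phi+f(u)\Phi-\Phi f(u). \tag{14}$$

**Step 2: the Heisenberg relations.** We claim that
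$$[J_n,\Phi]=c_n\Phi,\qquad c_n=m\ \ (n\le0),\qquad c_n=m+r\epsilon\ \ (n>0). \tag{15}$$
The case $n=0$ is clear. We have $Y(u)=P_a(u)(1-\kappa\mathbf du^{-2}+\cdots)$. The coefficients of $u^{-1}$ in (13) and (14) give the cases $n=\mp1$. The coefficients of $u^{-2}$ show that $\Phi$ is an eigenvector of both operations
$$Q\mapsto[e_1-\kappa\mathbf d,Q]+\epsilon J_{-1}Q,\qquad Q\mapsto[f_1-\kappa\mathbf d,Q].$$
For $n\ge1$, the formula for $D$ gives
$$[e_1-\kappa\mathbf d,J_{-n}]=\kappa n(J_{-n-1}-J_{-n}),\qquad[f_1-\kappa\mathbf d,J_n]=-\kappa n(J_{n+1}-J_n).$$
A common eigenvector of two operations is killed by their commutator. So (15) follows by induction on $|n|$.

**Step 3: the defect.** Put $X=L(1-w)\Phi-\Phi(1-w)L$, that is,
$$X_{jk}=(L_{jk}-L_{j,k+1})\Phi-\Phi(L_{jk}-L_{j-1,k}).$$
We will show that $X=0$. By Lemma 1 and (13),
$$\sum_{j,k\ge0}G_{0j}X_{jk}G_{k0}=\Phi Y^{-1}-Y^{-1}\big(\Phi-e(u-\epsilon)\Phi+\Phi e(u)\big)=0. \tag{16}$$
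The sum is finite in each matrix element.

Write $X_{jk}(u)=X_{j-k}(u-\epsilon k)$ and $X_n(u)=\sum_{k=1}^rX_n^{(k)}u^{r-k}$, and set $X^{(r+1)}_n=0$. By (7) and (15),
$$X_n^{(1)}=(c_{n-1}-c_n+r\epsilon\delta_{n1})\Phi=0 .$$
Let $\rho_n(Q)=[J_n,Q]-c_nQ$. By (8) and (15),
$$\rho_nX_j(u)=\frac\kappa\epsilon\big(X_{j+n}(u)-X_{j+n}(u+n\epsilon)\big). \tag{17}$$

Let $2\le k\le r$, and suppose that $X_n^{(l)}=0$ for all $n$ and all $l<k$. By (9), the two leading orders of (16) are
$$X_0^{(k)}=0,\qquad X_0^{(k+1)}+\sum_{j>0}\big(J_{-j}X_j^{(k)}+X_{-j}^{(k)}J_j\big)=0 .$$
By (17), we have $\rho_nX_j^{(k)}=0$ and $\rho_nX_0^{(k+1)}=-\kappa n(r-k)X_n^{(k)}$. Apply $\rho_n$ with $n\ne0$ to the second equation and use $[J_n,J_{-n}]=r\kappa n$. This gives
$$0=\big(-\kappa n(r-k)+r\kappa n\big)X_n^{(k)}=\kappa nk\,X_n^{(k)} .$$
By induction on $k$, we conclude that $X=0$.

**Step 4: removing $\Gamma$.** For $n>0$ we have $h_n^i\Gamma=\Gamma(h_n^i+\epsilon)$. As differential operators with coefficients Laurent series in $w$,
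$$\Gamma^{-1}\ell_i\Gamma=\ell_i-\frac{\epsilon w}{1-w}=(1-w)\ell_i(1-w)^{-1}.$$
So $L(1-w)\Gamma=\Gamma(1-w)L$. The equation $X=0$ becomes $[L_n(u)-L_{n-1}(u),\Psi]=0$ for all $n$. By (7), this is (1). ∎

## 6. Proof of Theorem A

### Integral Verma modules

Consider the normally ordered monomials in the $W_k$ and their derivatives, inside the vacuum Fock module over $\mathbb C[t_1,t_2]$. At $t_1=t_2=0$ they become monomials in the derivatives of the elementary symmetric functions, and these are linearly independent. By the graded Nakayama lemma, the monomials span a direct summand.

The singular terms of all operator products are divisible by $\kappa$ in the Fock module. Together with (F4), this shows that each commutator of modes is $\kappa$ times a normally ordered expression in the modes, with polynomial coefficients.

Let $M_R\subset\mathcal F_a$ be the $R$-span of the ordered monomials
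$$v_I=W_{k_1,-n_1}\cdots W_{k_s,-n_s}|\emptyset\rangle,\qquad 1\le k_i\le r,\quad n_i>0 .$$
Define $M_R^*$ in the same way, using positive modes and $\langle\emptyset|$. The usual reordering argument shows that both are stable under all modes.

By Lemma 1 they are also stable under $e_k$, $f_k$ and the coefficients of $Y$. So they span $\mathcal F_a$ and its dual over the ground field. Counting dimensions, the ordered monomials are $R$-bases. Specializing $R\to\mathbb C$ therefore gives $M(a)$ and $M^*(a)$.

For a bilinear form satisfying (1) and $n>0$, we have
$$\Psi(\phi,W_{k,-n}v)=\Psi(\phi W_{k,-n},v)-\Psi(\phi W_{k,0},v)+\Psi(\phi,W_{k,0}v). \tag{18}$$
There is a symmetric formula for $\Psi(\phi W_{k,n},v)$. Both formulas lower the total degree. Induction on total degree gives two conclusions.

- At any value of the parameters, a solution of (1) is determined by its vacuum matrix element.
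- The form $\Psi$ of Proposition 2 takes values in $\mathbb C[t_1,t_2,a,b]$ on the integral Verma modules.

Modulo $\kappa$ the modes commute. Hence positive modes act by zero on $M_R/\kappa M_R$, and negative modes act by zero on $M_R^*/\kappa M_R^*$. In particular $\Gamma$ preserves $M_R^*$. So $\Phi$ also takes polynomial values.

**Proposition 3.** *Each of the maps $|\lambda\rangle\mapsto[\lambda]$ and $(\lambda|\mapsto[\lambda]$, where $[\lambda]$ is the class of the fixed point, gives an isomorphism:*
$$M_{R,d}\cong H^*_{T,c}(\mathcal M_d)\cong M^*_{R,d}.$$
*In particular, $|\lambda\rangle\in M_R$ and $(\lambda|\in M_R^*$ for every $\lambda$.*

*Proof.* By (F3) and Poincaré duality, $H^*_{T,c}(\mathcal M_d)$ is the $R$-dual of $H_T^*(\mathcal M_d)$. We must therefore show that
$$\{g,v\}=\sum_\lambda c_\lambda\,g(\lambda),\qquad v=\sum_\lambda c_\lambda|\lambda\rangle,$$
is a perfect $R$-valued pairing of $H_T^*(\mathcal M_d)$ with $M_{R,d}$.

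*The pairing is $R$-valued.* For $v\in M_{R,d}$, the expression
$$\langle\emptyset|\Phi|v\rangle=\sum_\lambda c_\lambda\prod_{x\in\lambda}P_b(x)$$
is a polynomial. Its coefficient of $(b_1\cdots b_r)^d$ is $\pm\{1,v\}$, so $\{1,v\}\in R$.

Modulo $\kappa$, the matrix $L^+$ acts triangularly on $M_R$, so $Y(u)\equiv P_a(u)$. Therefore the coefficients of $-\kappa^{-1}\log(Y(u)/P_a(u))$ preserve $M_R$. The coefficient of $u^{-k-2}$ acts on $|\lambda\rangle$ by $(k+1)\sum_{x\in\lambda}x^k$ plus a $\mathbb Q[\epsilon,\kappa]$-combination of lower power sums. So multiplication by any symmetric polynomial in the contents preserves $M_R$. By (F3), $\{g,v\}=\{1,gv\}\in R$ for all $g$.

*The pairing is perfect.* Give $t_1,t_2,a_i$ and all $h^i_n$ weight $1$. Then $W_{k,n}$ has weight $k$. By (F1), $|\lambda\rangle$ has weight $r|\lambda|$, since $\alpha_\lambda(x)$ has weight $1-r$.

Choose a homogeneous $R$-basis $g_1,g_2,\dots$ of $H_T^*(\mathcal M_d)$, with $g_j$ of cohomological degree $2\deg g_j$. Then $\{g_j,v_I\}$ is homogeneous of degree
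$$\deg g_j-\sum_i(rn_i-k_i).$$
By the Poincaré series in (F3), the determinant of this square matrix has degree zero. It is nonzero, because both families are bases over the field of fractions. So it is a nonzero constant.

For $\phi=\sum c_\mu(\mu|$ the proof is the same. One starts from the polynomial
$$\Phi(\phi,|\emptyset\rangle)=\sum_\mu c_\mu\prod_{y\in\mu}P_a(y+\epsilon),$$
and uses that $(\mu|$ also has weight $r|\mu|$. ∎

### Specialization

Fix a complex point $\xi=(t_1,t_2,a)$ with $\kappa\ne0$. Let $T_\xi$ be the smallest subtorus of $T$ whose Lie algebra contains $\xi$. Its fixed locus is $Z_d(a)$, and no nontrivial character of $T_\xi$ vanishes on $\xi$. By freeness and the localization theorem, pushforward is an isomorphism
$$H_c^*(Z_d(a))\xrightarrow{\ \sim\ }H^*_{T,c}(\mathcal M_d)\otimes_R\mathbb C_\xi .$$
With Proposition 3, this gives the isomorphisms in part (1).

By (F2), the Shapovalov pairing corresponds to $(-1)^{rd}$ times the intersection pairing on $\mathcal M_d$. Likewise $\Phi$ corresponds to $(-1)^{rd'}$ times integration against $e(\mathcal E)$. The self-intersection and projection formulas turn these into the integrals of Theorem A.

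The class $e(\mathcal N)$ is invertible at $\xi$. By Poincaré duality on $Z_d(a)$, the radical of the Shapovalov pairing is therefore the kernel of $H_c^*\to H^*$. This proves part (1).

The polynomial form $\Psi$ specializes to a normalized solution of (1), and this solution is unique by (18). This proves part (2).

Any vertex operator between the irreducible modules pulls back to a solution of (1) on the Verma modules. So it is a multiple of $\Psi$. Since $\Gamma^{\pm1}$ preserves the radical, $\Psi$ descends if and only if $\Phi=\Gamma\Psi$ does. This proves part (3). ∎

## 7. Proof of Theorem B

The parameters are now complex and $a$ is admissible. By Proposition 3, every $|\lambda\rangle$ and $(\lambda|$ specializes. A generic linear relation among them specializes whenever its coefficients are regular at our point. The identities of Lemma 1 also specialize, because $\kappa\ne0$.

Put $I_i=\mathbb Z_{\ge0}^2\setminus\lambda^i$. The Burge condition says
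$$a_j-a_i=\pi(k,l),\ \ k,l\ge1\quad\Longrightarrow\quad I_j+(k-1,l-1)\subset I_i. \tag{19}$$

**Lemma 4.** *Let $\lambda\in\mathcal B(a)$.*

1. *All $\alpha_\lambda(x)$ and $\beta_\lambda(y)$ are regular and nonzero.*
2. *If $\lambda+x\notin\mathcal B(a)$, then $\beta_{\lambda+x}(x)$ is regular and vanishes.*
3. *$n_\lambda\ne0$.*

*Proof.* (1) Call $(i,s)$ a *rim point* if $s\in I_i$ and $s-(1,1)\notin I_i$. We claim that distinct rim points have distinct contents. Suppose $(i,s)\neq(j,s')$ have the same content. Then $a_j-a_i=\pi(s-s')$. By admissibility, after exchanging the two points if necessary, both coordinates of $s-s'$ are positive. Now (19) gives $s-(1,1)\in I_i$, a contradiction.

If $s$ is addable, then $s$ and $s+(1,0)$ are rim points. If $s$ is removable, then $s+(1,1)$ and $s+(1,0)$ are rim points, and $s+(1,1)$ is not addable. So for distinct addable boxes $x,x'$ and distinct removable boxes $y,y'$, none of
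$$x-x',\qquad y-y',\qquad x-y-\epsilon,\qquad x-y$$
vanishes. This proves (1).

(2) From $Y_{\lambda+x}(u)=Y_\lambda(u)S(u-x)$ we get
$$\beta_{\lambda+x}(x)=\kappa\,\frac{\prod_{x'\ne x}(x+\epsilon-x')}{\prod_y(x-y)},$$
where $x'$ and $y$ run over the addable and removable boxes of $\lambda$. The denominator is nonzero by the proof of (1).

Suppose $\lambda+x$ violates (19). Then $x$ lies in a component $i$ at position $s+(k-1,l-1)$, where $s\in I_j$, $j\neq i$ and $a_j-a_i=\pi(k,l)$. The box $x$ is a minimal element of $I_i$. By (19) for $\lambda$, the point $s$ must then be minimal in $I_j$. So $s$ is an addable box of content $x+\epsilon$, and the numerator vanishes.

(3) Let $\lambda\ne\emptyset$. Choose a removable box $y$ for which $\operatorname{Re}(\bar\epsilon y)$ is minimal. Say it lies at position $s$ in component $j$.

Suppose $\lambda-y$ violates (19). Then some box $s'=s+(k-1,l-1)$ lies in $\lambda^i$, where $i\neq j$ and $a_j-a_i=\pi(k,l)$. Applying (19) to $s+(1,0)$ and $s+(0,1)$ shows that $s'$ is removable. Its content is $y-\epsilon$. This contradicts minimality if $\epsilon\ne0$, and the distinctness of removable contents if $\epsilon=0$.

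Hence $\lambda-y\in\mathcal B(a)$. Part (3) now follows by induction from (6) and part (1). ∎

### The basis

For Burge $\lambda,\mu$ we have $(\mu|\lambda\rangle=\delta_{\lambda\mu}n_\lambda$ with $n_\lambda\ne0$. So the Burge vectors are linearly independent in $V(a)$. We prove by induction on $d$ that they span $V(a)_d$ and that all other $|\mu\rangle$ vanish there. The case $d=0$ is clear.

Let $d>0$. Lemma 1, and in particular (11), gives
$$M(a)_d=\sum_ke_kM(a)_{d-1},\qquad M^*(a)_d=\sum_kM^*(a)_{d-1}f_k. \tag{20}$$
For Burge $\lambda$, Lemma 4(1) allows us to specialize the relations
$$e_k|\lambda\rangle=\sum_xx^k\alpha_\lambda(x)|\lambda+x\rangle,\qquad(\lambda|f_k=\sum_xx^k\alpha_\lambda(x)(\lambda+x|. \tag{21}$$
So $V(a)_d$ is spanned by the vectors $|\mu\rangle$ with $|\mu|=d$.

Let $\mu$ be non-Burge of size $d$, and let $\lambda$ be Burge of size $d-1$. Then $(\lambda|f_k|\mu\rangle$ is zero unless $\mu=\lambda+x$. In that case it equals $n_\lambda x^k\beta_{\lambda+x}(x)$, which is zero by Lemma 4(2). By induction, $f_k|\mu\rangle=0$ in $V(a)$ for all $k$. By (20), $|\mu\rangle$ pairs to zero with $M^*(a)_d$, so it vanishes in $V(a)$. In particular $n_\mu=(\mu|\mu\rangle=0$.

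This proves part (1). Part (3) follows from Theorem A and $(\mu|\Phi|\lambda\rangle=N_{\lambda\mu}$.

### The fusion rule

**Lemma 5.** *If $a\prec b$ and $\lambda\notin\mathcal B(a)$, then $N_{\lambda\mu}(a,b)=0$ for every $\mu$.*

*Proof.* We first prove the following statement.

$(*)$ *Suppose $b_h=a_i+\pi(k,l)$ with $k,l\ge0$, and some $s\in\mathbb Z^2_{\ge0}\setminus\mu^h$ has $s+(k,l)\in\lambda^i$. Then $N_{\lambda\mu}(a,b)=0$.*

For $c\ge0$ put
$$n(c)=(\mu^h)'_{c+1}+l,\qquad g(c)=\lambda^i_{n(c)+1}-c-k-1 .$$
By hypothesis, $g(c)\ge0$ when $c$ is the first coordinate of $s$. Also $g(c+1)\ge g(c)-1$, and $g(c)\to-\infty$. So $g(c)=0$ for some $c$. The box $(c,n(c))$ then lies in $\lambda^i$ and has $\mathrm{arm}_{\lambda^i}=k$ and $\mathrm{leg}_{\mu^h}=-l-1$. Its factor in (3) vanishes, which proves $(*)$.

Now let $\lambda$ violate (19). So $a_j-a_i=\pi(k,l)$ with $k,l\geq1$, and some $s\in I_j$ has $s+(k-1,l-1)\in\lambda^i$. Choose $b_h=a_i+\pi(k',l')$ as in the definition of $a\prec b$, and put
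$$s'=s+(k-1-k',\,l-1-l').$$
If $s'\notin\mu^h$, apply $(*)$ at the point $s'$. If $s'\in\mu^h$, note that $a_j=b_h+\epsilon+\pi(s'-s)$. Then $(*)$ applies at the point $s$ to $N_{\mu\lambda}(b+\epsilon,a)$, which equals $N_{\lambda\mu}(a,b)$ by (5). ∎

Let $\mathrm{Rad}\subset M(a)$ and $\mathrm{Rad}^*\subset M^*(b)$ be the radicals. We have seen that $\mathrm{Rad}$ contains the non-Burge vectors $|\lambda\rangle$. A non-Burge covector $(\mu|$ kills the basis of $V(b)$, so it lies in $\mathrm{Rad}^*$.

*Necessity.* Suppose $\Phi$ descends. Let $a_j-a_i=\pi(k,l)$ with $i\ne j$ and $k,l\ge1$. Take $\lambda^i$ to be the rectangle with $l$ rows of length $k$, and take all other components empty. This $\lambda$ is not Burge, so
$$0=\langle\emptyset|\Phi|\lambda\rangle=\prod_{x\in\lambda}P_b(x).$$
Hence $a\prec b$. The same argument with $(\mu|\Phi|\emptyset\rangle=\prod_{y\in\mu}P_a(y+\epsilon)$ gives $b+\epsilon\prec a$.

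*Sufficiency.* Put $U=\sum_{k,\,n>0}W_{k,-n}\mathrm{Rad}$. By (10), $e_k\mathrm{Rad}\subset U$. From (20), (21) and part (1) we obtain
$$M(a)=U+\operatorname{span}\{|\lambda\rangle\},\qquad\mathrm{Rad}=U+\operatorname{span}\{|\lambda\rangle:\lambda\notin\mathcal B(a)\}.$$
The analogous statements hold for $M^*(b)$ and $\mathrm{Rad}^*$, with $U^*=\sum_{k,\,n>0}\mathrm{Rad}^*W_{k,n}$.

We show by induction on total degree that $\Psi(\phi,v)=0$ whenever $v\in\mathrm{Rad}$ or $\phi\in\mathrm{Rad}^*$. If $v\in U$ or $\phi\in U^*$, this follows from (18) or its mirror image and the induction hypothesis.

It remains to treat $v=|\lambda\rangle$ and $\phi=(\mu|$, where at least one of $\lambda,\mu$ is not Burge. The covector $\phi\Gamma-\phi$ has lower degree than $\phi$, and it lies in $\mathrm{Rad}^*$ if $\phi$ does. By induction,
$$\Psi(\phi,v)=\Psi(\phi\Gamma,v)=N_{\lambda\mu}(a,b).$$
This vanishes by Lemma 5, applied to $(a,b)$ or to $(b+\epsilon,a)$. So $\Psi$ descends, and part (2) is proved. ∎

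## 8. Proof of Theorem C

Adding a constant to all $a_i$ changes neither $\bar V(a)$, nor $\mathcal B(a)$, nor the vectors $|\lambda\rangle$. So we may identify $V(a(n))$ with $V(a(0))$ as graded spaces with bases. We compute
$$\operatorname{Tr}\big(q_n^{\mathbf d}\Phi_n\cdots q_1^{\mathbf d}\Phi_1\big)$$
in two ways.

In the bases of Theorem B, it is the Burge-restricted sum.

By (2), it is the $W_r$ trace times a Heisenberg trace. To compute the Heisenberg trace, use
$$\Gamma_+(-c')\,x^{\mathbf d}\Gamma_-(c)x^{-\mathbf d}=(1-x)^{cc'/r\kappa}\;x^{\mathbf d}\Gamma_-(c)x^{-\mathbf d}\,\Gamma_+(-c').$$
Move each $\Gamma_+(-m_j)$ repeatedly around the trace. Passing $\Gamma_-(m_i+r\epsilon)$ produces the factor $(1-q_i\cdots q_{j-1})^{m_j(m_i+r\epsilon)/r\kappa}$. In the $q$-adic limit only creation operators remain. They are unitriangular, so the remaining trace is $\prod_k(1-q^k)^{-1}$. The product of these factors is $Z_{\rm H}$.

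On the sphere, take the vacuum matrix element instead of the trace. Only the vacuum vectors of the two outer modules occur, so their weights need not be admissible. ∎

**Example (Ising model).** Take $r=2$, $(t_1,t_2)=(4,-3)$, $a=(0,2)$ and $b=(2,4)$. The central charge is $\frac12$, the internal weight is $\frac1{16}$, the external weight is $\frac12$, and $Z_{\rm H}=1$.

The unrestricted torus sum is undefined at order $q^2$, where the pair $(\emptyset,(1,1))$ gives $0/0$. This pair is not Burge. The nonzero Burge terms of orders $q$ and $q^2$ come from $((1),\emptyset)$, $((1,1),\emptyset)$ and $((1),(1))$. They give
$$1-q-\big(\tfrac35+\tfrac25\big)q^2+\cdots,$$
which agrees to this order with the known block $\prod_{k\ge1}(1-q^k)$.
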